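\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title[Factorial varieties with torus symmetry]{Singularities of factorial varieties with large torus symmetry}
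\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30 (Primary), 13F15, 14B05, 53C25 (Secondary)}
\keywords{torus action, complexity, factorial ring, isolated singularity, Cox ring, Sasaki--Einstein manifold}

\begin{document}

\begin{abstract}
Graded factorial rings have been classified when the associated torus action has complexity at most one. No classification is available in higher complexity.

We prove a sharp restriction that holds in every complexity. A factorial affine variety with a good torus action of complexity $c$ is either an affine space or singular in codimension at most $2c+3$. The isolated singularities attaining the bound are the cones over even-dimensional quadrics and over Grassmannians of lines. We give applications to Cox rings and to the symmetry rank of Sasaki--Einstein manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Which singularities are compatible with unique factorization? Without further assumptions there is little hope for an answer, since by a theorem of Grothendieck every isolated complete intersection singularity of dimension at least four is factorial. The picture changes in the presence of symmetry. For example, a factorial toric singularity is smooth.

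The usual measure of symmetry in this subject is the \emph{complexity} of a torus action, that is, the codimension of a general orbit. We consider \emph{good} actions on complex affine varieties. This means that some one-parameter subgroup contracts the variety to a point, called the vertex. Quasi-homogeneous singularities, cones over polarized varieties, and spectra of Cox rings of projective varieties all carry such actions.

In complexity one, factorial varieties with a good action were classified by Mori \cite{Mori} in dimension two, by Ishida \cite{Ishida} in dimension three, and by Hausen--Herppich--S\"u\ss{} \cite{HHS} and Liendo--S\"u\ss{} \cite{LS} in general. They are cut out by trinomials. From such a description, Liendo and S\"u\ss{} deduced that an isolated factorial singularity of complexity one has dimension at most five. In higher complexity there is the general language of Altmann--Hausen \cite{AH}, and Hausen--Hische--Wrobel \cite{HHW} have studied the classes that arise from hyperplane arrangements. However, a list of equations cannot be expected, and to our knowledge it was not known for any $c\geq 2$ whether isolated factorial singularities of complexity $c$ have bounded dimension.

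We solve this problem for all $c$, with the optimal bound and without assuming that the singularity is isolated. (Theorem \ref{APLUS} is a version for more general gradings.)

\begin{main}\label{A}
Let $X$ be a normal affine variety of dimension $d$ with finite divisor class group and a good torus action of complexity $c$. If the singular locus of $X$ has codimension greater than $2c+3$, then $X$ is the quotient of $\A^d$ by a finite abelian linear group. If in addition $X$ is factorial, then $X\cong\A^d$.
\end{main}

In algebraic terms, a positively multigraded factorial $\C$--algebra of dimension $d$, whose degrees span a lattice of rank $r$, is a polynomial ring as soon as it satisfies Serre's condition $(R_{2(d-r)+3})$. We do not assume that the ring is Cohen--Macaulay.

Two families show that the bound is sharp for every $c\geq1$. Set
\begin{align*}
Q_c&=\{(u,y)\in\C^{c+2}\times\C^{c+2}\mid u_0y_0+\cdots+u_{c+1}y_{c+1}=0\},\\
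G_c&=\{v\wedge w\mid v,w\in\C^{c+3}\}\subseteq\Lambda^2\C^{c+3}.
\end{align*}
These are the cones over an even-dimensional quadric and over a Grassmannian of lines, and they coincide for $c=1$. Both are factorial, have dimension $2c+3$, are singular only at the vertex, and admit a good effective action of a torus of dimension $c+3$. Products with affine spaces give examples in all larger dimensions.

\smallskip

Among isolated singularities, these two families are the only extremal ones.

\begin{main}\label{B}
Let $X$ be a normal affine variety of dimension $d$ with finite divisor class group and a good torus action of complexity $c$. Assume that $X$ is smooth away from the vertex and that $d\geq 2c+3$. Then $X$ is the quotient of $\A^d$, $Q_c$, or $G_c$ by a finite abelian group acting freely away from the vertex. The last two cases occur only if $d=2c+3$ and $c\geq 1$.
\end{main}

Some assumption on the class group is needed in both theorems. The normal cone over the product of $\PP^m$ with a curve of positive genus has complexity one and an isolated, non-toric singularity for every $m$. On the other hand, we do not know whether the theorems extend to actions with a fixed point that are not good.

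\smallskip

We give two applications. The first concerns projective varieties of arbitrary Picard number.

\begin{maincor}\label{C}
Let $Y$ be a normal projective variety with finitely generated Cox ring $R$ and a torus action of complexity $c$. If $Y$ is not toric, then $\Spec R$ is singular in codimension at most $2c+3$. If moreover $Y$ is smooth, then the irrelevant ideal of $R$ has height at most $2c+3$.
\end{maincor}

For a Fano manifold of Picard number one other than projective space, the last statement says that $\dim Y\leq 2c+2$.

The second application is a maximal symmetry rank theorem in the spirit of Grove and Searle \cite{GS}. Their theorem assumes positive sectional curvature, which is replaced here by the Sasaki--Einstein condition.

\begin{maincor}\label{D}
Let $S^{2d-1}$ be a closed, simply connected Sasaki--Einstein manifold with $b_2(S)=0$, and let $r$ be the rank of its group of Sasakian automorphisms. If $S$ is not the round sphere, then
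\[r\leq\frac{d+3}{2}.\]
If equality holds, the cone over $S$ is isomorphic, as a variety, to $Q_c$ or $G_c$ with $c=(d-3)/2$.
\end{maincor}

The Reeb flow is not required to be regular or even periodic. The bound is attained by the homogeneous Sasaki--Einstein metrics on the links of $Q_c$ and $G_c$.

\smallskip

Let us describe the method and the plan of the article. We argue by induction over fixed-point sets of one-parameter subgroups, and we weigh the loss in dimension against the loss in rank. This scheme comes from the work of Grove--Searle \cite{GS} and Wilking \cite{Wilking} on positively curved manifolds. The fixed-point sets we use correspond to the facets of the weight cone, since these inherit unique factorization. A fixed divisor splits off a line. A fixed-point set of larger codimension has smaller complexity, and is therefore an affine space by induction.

It remains to pass from this affine space back to $X$. We show that its normal bundle is trivial by combining Kaneyama's theorem on toric vector bundles \cite{Kaneyama} with the restriction argument of Horrocks \cite{Horrocks}. Splitting theorems of this kind for subtori acting on projective space were obtained earlier by Ilten and S\"u\ss{} \cite{IS}. Unique factorization then allows us to recover $X$ from the normal bundle.

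Section \ref{Prelim} collects the known results that we need, and Section \ref{Tools} contains four propositions that carry out the steps above. Theorems \ref{A} and \ref{B} are proved in Sections \ref{ProofA} and \ref{ProofB}, and the corollaries in Section \ref{Cors}.

\section{Preliminaries}\label{Prelim}

All varieties are irreducible and defined over $\C$. The codimension of a closed subset is the least codimension of one of its components, and the empty set has infinite codimension.

Let $K$ be a finitely generated abelian group, let $R=\bigoplus_{w\in K}R_w$ be a finitely generated normal domain over $\C$, and set $X=\Spec R$. The torus $T$ whose character group is $K$ modulo torsion acts on $X$. A homomorphism $K\to\Z$ determines both a $\Z$--grading of $R$ and a one-parameter subgroup of $T$.

The grading is \emph{good} if, for some $\delta\colon K\to\Z$, the ring $R$ lives in non-negative degrees and equals $\C$ in degree zero. The elements of positive degree then define the vertex $o\in X$, which lies in every nonempty closed subset that is invariant under $\delta$. By the graded Nakayama lemma, finitely generated graded projective $R$--modules have homogeneous bases. By the same lemma, if $X$ is smooth, then $R$ is a polynomial ring in homogeneous variables.

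The \emph{weight cone} $\sigma\subseteq K\otimes\R$ is generated by the degrees of the nonzero homogeneous elements. For a good grading it is a pointed rational polyhedral cone. Its dimension is that of a general orbit, so the complexity is
\[c(X)=\dim X-\dim\sigma\geq0.\]

To deal with torsion in the class group, we use the graded form of unique factorization (see \cite[Section 1.5.3]{ADHL}).

\begin{defi}
A nonzero homogeneous non-unit $p\in R$ is \emph{$K$--prime} if, whenever it divides a product of homogeneous elements, it divides one of the factors. The ring $R$ is \emph{factorially graded} if every nonzero homogeneous non-unit is a product of $K$--primes. We call $X$ \emph{admissible} if $R$ is factorially graded and the grading is good.
\end{defi}

The following fact is standard. We include the short argument.

\begin{lemma}\label{divisor}
Let $X$ be admissible, and let $D\subseteq X$ be a prime divisor on which some nonzero homogeneous element vanishes. There is a $K$--prime $p$ that vanishes on $D$ and divides every homogeneous element vanishing on $D$.
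\end{lemma}

\begin{proof}
Each nonzero homogeneous element vanishing on $D$ has a $K$--prime factor vanishing on $D$. It is thus enough to show that $p$ divides $q$ whenever $p$ and $q$ are $K$--primes vanishing on $D$. Let $m$ and $m'$ be their orders of vanishing, so that $\varphi=p^{m'}/q^m$ is a unit at the generic point of $D$. The ideal $\{b\in R\mid b\varphi\in R\}$ is homogeneous and is not contained in the ideal of $D$. Choose a homogeneous element $b$ in it that does not vanish on $D$. Then $b'=b\varphi$ is homogeneous and does not vanish on $D$, so it is not divisible by $p$. Since $bp^{m'}=b'q^m$, it follows that $p$ divides $q$.
\end{proof}

Our supply of admissible varieties comes from Cox rings.

\begin{theo}[{\cite[Sections 1.5, 1.6, and 4.2.3]{ADHL}}]\label{Cox}
Let $Y$ be a normal variety with only constant units, finitely generated class group, and finitely generated Cox ring $R$. Set $H=\Spec\C[\Cl(Y)]$.
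\begin{enumerate}
\item $R$ is a normal domain, and it is factorially graded by $\Cl(Y)$.
\item $Y$ is the good quotient by $H$ of an open subset $\widehat Y\subseteq\Spec R$. Over the smooth locus of $Y$, the quotient map is a principal $H$--bundle.
\item If $Y$ is affine, then $\widehat Y=\Spec R$. If $Y$ is projective, then $\widehat Y$ is the semistable locus of an ample class, and its complement is the zero set of the irrelevant ideal.
\item After replacing the torus by a finite cover, any torus action on $Y$ lifts to an action on $\Spec R$ that commutes with $H$.
\end{enumerate}
\end{theo}

If $Y$ is affine with finite class group, then $R$ is a finite module over $\OO(Y)$, so finite generation is automatic.

\begin{lemma}\label{CoxAdmissible}
Let $Y$ be a normal variety with a torus action of complexity $c$. Assume either that $Y$ is affine with finite class group and the action is good, or that $Y$ is projective with finitely generated Cox ring. Then the spectrum of the Cox ring of $Y$ is admissible and has complexity $c$.
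\end{lemma}

\begin{proof}
Lift the action, and grade the Cox ring by $K=\Cl(Y)\oplus M$, where $M$ is the character lattice of the lifted torus. In a domain graded by a lattice, every factor of a nonzero homogeneous element is homogeneous. Hence the factorization of a $K$--homogeneous element into $\Cl(Y)$--primes is a factorization into $K$--primes. The complexity is the transcendence degree of the field of invariant rational functions, so it equals $c$.

In the affine case, every homogeneous element has a power in $\OO(Y)$, so the grading is good because the action on $Y$ is. In the projective case, let $\delta$ be the degree of a divisor class with respect to an ample divisor. It is positive on nonzero effective divisors, so again the grading is good.
\end{proof}

We turn to vector bundles. Let $U\subseteq\A^m$ be open. If the complement has codimension at least two, then the sections of any vector bundle on $U$ form a finitely generated reflexive module over $\OO(\A^m)$. If the codimension is at least three, then $H^1(U,\OO_U)=0$.

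\begin{rem}\label{twist}
Suppose $T$ acts diagonally on $\A^m$ with a dense orbit. Then $T\to(\C^*)^m$ is surjective. A $T$--equivariant bundle on an invariant open set is the direct sum of its isotypic components under the kernel of this map. After tensoring with a character of $T$, each component is equivariant for $(\C^*)^m$.
\end{rem}

For a tuple $a=(a_0,\ldots,a_m)$ of positive integers, let $\V_a$ be the bundle of rank $m$ on $\A^{m+1}\setminus\{0\}$ whose fiber at $z$ is
\[\C^{m+1}/\C\cdot(z_0^{a_0},\ldots,z_m^{a_m}).\]

\begin{theo}[Kaneyama \cite{Kaneyama}, see also Klyachko \cite{Klyachko}]\label{Kan}
Let a torus act diagonally on $\A^{m+1}$ with a dense orbit, and let $E$ be an equivariant vector bundle of rank $\ell$ on $\A^{m+1}\setminus\{0\}$.
\begin{enumerate}
\item If $\ell<m$, then $E$ is trivial as a vector bundle.
\item If $\ell=m\geq2$, then $E$ is trivial or isomorphic to $\V_a$ or $\V_a^\vee$ for some $a$.
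\end{enumerate}
\end{theo}

The theorem is usually stated for toric bundles on $\PP^m$. The form above follows from Remark \ref{twist}, since $(\C^*)^{m+1}$--equivariant bundles on $\A^{m+1}\setminus\{0\}$ descend to $\PP^m$, and since line bundles on $\PP^m$ pull back to trivial bundles.

\section{New tools}\label{Tools}

This section contains four propositions. The first shows that the class of admissible varieties is closed under passage to faces, and the second deals with faces of codimension one. The third is a triviality criterion for equivariant bundles defined off a small subset of affine space. The fourth reconstructs an admissible variety from the normal bundle of a smooth face.

Let $X=\Spec R$ be admissible, and let $\tau$ be a face of its weight cone $\sigma$. Choose $\lambda\colon K\to\Z$ that is non-negative on $\sigma$ and vanishes there exactly on $\tau$. Write $R=\bigoplus_{j\geq0}R^j$ for the induced grading, and set $I_\tau=\bigoplus_{j>0}R^j$. The subvariety
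\[F_\tau=V(I_\tau)\cong\Spec R^0\]
is the fixed-point scheme of $\lambda$, and the inclusion $R^0\subseteq R$ gives a retraction $\pi\colon X\to F_\tau$. We call $F_\tau$ a \emph{face} of $X$, and we call it a \emph{facet} if $\dim\tau=\dim\sigma-1$. A facet need not be a divisor. Since $I_\tau+I_{\tau'}=I_{\tau\cap\tau'}$, we have the equality of schemes
\begin{equation}\label{intersect}
F_\tau\cap F_{\tau'}=F_{\tau\cap\tau'}.
\end{equation}

\begin{prop}\label{faces}
Let $F=F_\tau$ be a face of an admissible variety $X$.
\begin{enumerate}
\item $F$ is admissible with weight cone $\tau$, and $\Sing F\subseteq\Sing X$.
\item If $F$ is a facet of codimension $\ell$, then $c(F)=c(X)-\ell+1$.
\item If $Z\subseteq F$ is defined by homogeneous elements and has codimension at least two in $F$, then $\pi^{-1}(Z)$ has codimension at least two in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
As a ring of torus invariants, $R^0$ is a finitely generated normal domain. Its grading is good and has weight cone $\tau$. Since $\lambda$--degrees are non-negative, every factor in $R$ of a nonzero element of $R^0$ lies in $R^0$. It follows that a homogeneous element of $R^0$ has all of its $K$--prime factors in $R^0$, and that these remain $K$--prime in $R^0$. Hence $F$ is admissible. The fixed-point scheme of a torus acting on a smooth variety is smooth, which completes the proof of (1). Part (2) is the formula for the complexity.

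For (3), suppose that $\pi^{-1}(Z)$ contains a prime divisor $D$. The homogeneous elements of $R^0$ defining $Z$ vanish on $D$, so by Lemma \ref{divisor} they have a common $K$--prime factor $p$. As above, $p$ lies in $R^0$ and divides these elements in $R^0$. The zero set of $p$ in $F$ is then a nonempty subset of codimension one that is contained in $Z$, a contradiction.
\end{proof}

Facets of codimension one are easy to understand.

\begin{prop}\label{codimone}
If an admissible variety $X$ has a facet $F$ of codimension one, then $X\cong F\times\A^1$.
\end{prop}

\begin{proof}
By Lemma \ref{divisor}, the ideal of $F$ is generated by one homogeneous element $p$, which has positive $\lambda$--degree. Thus $R=R^0\oplus pR$, and induction on the degree gives $R=R^0[p]$. The powers of $p$ have distinct degrees, so $p$ is transcendental over $R^0$.
\end{proof}

Next we extend the first part of Theorem \ref{Kan} in two directions. The torus need not have a dense orbit, and the set that is removed need not be a point.

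\begin{prop}\label{bundles}
Let a torus $T$ act diagonally on $\A^m$ by a good action of complexity $e$. Let $Z\subseteq\A^m$ be closed and invariant, and let $E$ be an equivariant vector bundle of rank $\ell\geq1$ on $U=\A^m\setminus Z$. If
\[\cod Z\geq e+\ell+2,\]
then $E$ is trivial as a vector bundle.
\end{prop}

\begin{proof}
We use induction on $e$. Suppose first that $e=0$. By Remark \ref{twist}, we may assume that $T=(\C^*)^m$. The graded reflexive module $M=\Gamma(U,E)$ defines an equivariant sheaf on $\A^m$, and it suffices to show that this sheaf is locally free.

If it is not, then its non-free locus is a union of coordinate subspaces contained in $Z$. After relabeling, one component is $\{z_1=\cdots=z_k=0\}$ with $k\geq\ell+2$. The other components do not meet the open set $V=\A^k\times(\C^*)^{m-k}$, so $M$ defines a vector bundle on $(\A^k\setminus\{0\})\times(\C^*)^{m-k}$. By equivariance, this bundle is pulled back from an equivariant bundle on $\A^k\setminus\{0\}$. The latter is trivial by Theorem \ref{Kan}, since $\ell<k-1$. Being reflexive, $M$ is then free on all of $V$. This contradicts the choice of the component.

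Now suppose that $e>0$. The weights of the coordinates are linearly dependent, so there is a coordinate $z$ whose weight lies in the span of the others. The action on the hyperplane $A'=\{z=0\}$ has complexity $e-1$, and
\[\cod_{A'}(Z\cap A')\geq(e-1)+\ell+2\geq3.\]
By induction, the restriction $E'$ of $E$ to $U'=U\cap A'$ is trivial. In particular $H^1(U',E')=0$. The exact sequence
\begin{equation}\label{restrict}
0\longrightarrow E\stackrel{z}{\longrightarrow}E\longrightarrow E'\longrightarrow0
\end{equation}
therefore shows that multiplication by $z$ is surjective on $H^1(U,E)$.

We claim that $H^1(U,E)$ is a finitely generated module. Since $U$ is quasi-affine, $E^\vee$ is generated by finitely many sections. Dualizing gives an exact sequence of vector bundles $0\to E\to\OO_U^N\to E''\to0$. As $H^1(U,\OO_U)=0$, the module $H^1(U,E)$ is a quotient of $\Gamma(U,E'')$, and the claim follows. This module is graded by $\delta$, and $z$ has positive degree, so $H^1(U,E)=0$ by Nakayama's lemma.

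By \eqref{restrict}, a homogeneous basis of $\Gamma(U',E')$ now lifts to homogeneous sections $s_1,\ldots,s_\ell$ of $E$. Suppose that $s_1\wedge\cdots\wedge s_\ell$ has a zero in $U$. The closure of its zero set is an invariant hypersurface in $\A^m$. It contains the origin, so it meets $A'$ in a set of codimension at most one in $A'$. But the $s_i$ are independent along $U'$, so this set is contained in $Z\cap A'$, which has codimension at least three. This contradiction shows that the $s_i$ trivialize $E$.
\end{proof}

For the last proposition, let $F$ be a facet of codimension $\ell$, and set
\[Z=F\cap\Sing X,\qquad U=F\setminus Z.\]
If $U$ is nonempty, the conormal sheaf of $F$ restricts to an equivariant vector bundle $E$ of rank $\ell$ on $U$. The grading by $\lambda$ decomposes it into equivariant subbundles, $E=\bigoplus_{j>0}E_j$.

\begin{prop}\label{reconstruct}
Let $F$ be a smooth facet of an admissible variety $X$, and assume that $\cod_FZ\geq3$.
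\begin{enumerate}
\item If every $E_j$ is trivial, then $X$ is smooth.
\item If only one $E_j$ is nonzero, then $R$ is isomorphic to the ring of regular functions on the total space of $E^\vee$.
\end{enumerate}
In particular, $X$ is smooth if $\cod_FZ\geq c(F)+\ell+2$.
\end{prop}

\begin{proof}
Let $\mathcal R=\bigoplus\mathcal R^j$ be the restriction of $\pi_*\OO_X$ to $U$, and let $\mathcal I$ be its ideal of elements of positive degree, so that $E=\mathcal I/\mathcal I^2$. The singular locus is preserved by all automorphisms of $X$, so $Z$ is defined by homogeneous elements. By Proposition \ref{faces} and the normality of $X$,
\begin{equation}\label{sections}
R=\Gamma(\pi^{-1}(U),\OO_X)=\Gamma(U,\mathcal R).
\end{equation}

The local structure of $\mathcal R$ is as in the theorem of Bia\l ynicki-Birula \cite{BB}. Let $V\subseteq U$ be a nonempty affine open set, and suppose that $y_1,\ldots,y_\ell\in\mathcal I(V)$ are homogeneous for $\lambda$ and project to a basis of $E(V)$. By induction on the degree, the map
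\begin{equation}\label{local}
\OO(V)[y_1,\ldots,y_\ell]\longrightarrow\mathcal R(V)
\end{equation}
from the polynomial ring is surjective. Both sides are domains of dimension $\dim X$, so it is an isomorphism.

If $E=E_j$ for a single $j$, then $\mathcal R^j=E$, and \eqref{local} shows that the natural map $\Sym E\to\mathcal R$ is an isomorphism. Together with \eqref{sections}, this proves (2).

Suppose now that every $E_j$ is trivial. The kernel of $\mathcal R^j\to E_j$ has a finite filtration whose quotients are the parts of degree $j$ in $\mathcal I^k/\mathcal I^{k+1}=\Sym^kE$ for $k\geq2$. These are trivial bundles. Since $F$ is an affine space and $\cod_FZ\geq3$, their first cohomology on $U$ vanishes, and hence so does that of the kernel. Global frames of the $E_j$ therefore lift to global sections $y_1,\ldots,y_\ell$ of the $\mathcal R^j$. By \eqref{local} we have $\mathcal R=\OO_U[y_1,\ldots,y_\ell]$, and by \eqref{sections} we conclude that $R=R^0[y_1,\ldots,y_\ell]$ is a polynomial ring. This proves (1).

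The final assertion follows by applying Proposition \ref{bundles} to each nonzero $E_j$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{ProofA}

The statement that is suited to induction is the following.

\begin{theo}\label{APLUS}
If $X$ is admissible and singular, then $\cod\Sing X\leq2c(X)+3$.
\end{theo}

Before proving it, we explain how it implies Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\widehat X$ be the spectrum of the Cox ring of $X$. By Lemma \ref{CoxAdmissible}, it is admissible of complexity $c$. By Theorem \ref{Cox}, $X=\widehat X/H$ for a finite abelian group $H$, and the quotient map is \'etale over the smooth locus of $X$. Hence
\[\cod\Sing\widehat X\geq\cod\Sing X>2c+3,\]
and $\widehat X$ is smooth by Theorem \ref{APLUS}. The Cox ring is thus a polynomial ring in homogeneous variables, that is, $\widehat X\cong\A^d$ with $H$ acting diagonally. If $X$ is factorial, then $H$ is trivial.
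\end{proof}

We prove Theorem \ref{APLUS} by induction on $\dim X$. There is nothing to show in dimension zero. Let $X$ be admissible and singular, set $c=c(X)$, and choose any facet $F$. Let $\ell\geq1$ be its codimension. There are two possibilities.

\begin{description}
\item[Case 1] $\ell=1$, so that $F$ has the same complexity as $X$.
\item[Case 2] $\ell\geq2$, so that $F$ has smaller complexity than $X$.
\end{description}

\begin{proof}[Proof in Case 1]
By Proposition \ref{codimone}, $X\cong F\times\A^1$. Hence $F$ is singular, and the induction hypothesis gives
\[\cod_X\Sing X=\cod_F\Sing F\leq2c(F)+3=2c+3.\qedhere\]
\end{proof}

In the second case, restricting to $F$ may lower the codimension of the singular locus by $\ell$, while the bound to be proved drops by $2(\ell-1)$. Since $2(\ell-1)\geq\ell$, the induction hypothesis can still be used.

\begin{proof}[Proof in Case 2]
Suppose that $\cod\Sing X\geq2c+4$, and set $Z=F\cap\Sing X$. Since $c=c(F)+\ell-1$, we have
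\begin{equation}\label{estimate}
\cod_FZ\geq2c+4-\ell=2c(F)+\ell+2.
\end{equation}
By Proposition \ref{faces}, $F$ is admissible and $\Sing F\subseteq Z$. The right-hand side of \eqref{estimate} is at least $2c(F)+4$, so $F$ is smooth by the induction hypothesis. It is also at least $c(F)+\ell+2$, so $X$ is smooth by Proposition \ref{reconstruct}. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{APLUS}.

\section{Proof of Theorem \ref{B}}\label{ProofB}

Call an admissible variety $X$ \emph{extremal} if $\Sing X=\{o\}$ and $\dim X=2c(X)+3$. We will prove the following classification.

\begin{theo}\label{BPLUS}
An extremal variety of complexity $c$ has $c\geq1$ and is isomorphic to $Q_c$ or $G_c$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{B}]
Write $X=\widehat X/H$ as in the proof of Theorem \ref{A}. The preimage of the vertex is a finite invariant set, so it consists of the vertex of $\widehat X$ alone. Away from this point, $\widehat X$ is smooth and $H$ acts freely. If $\widehat X$ is smooth, then it is $\A^d$. Otherwise Theorem \ref{APLUS} forces $d=2c+3$, so $\widehat X$ is extremal and Theorem \ref{BPLUS} applies.
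\end{proof}

The proof of Theorem \ref{BPLUS} has three steps. We determine the possible facets, we show that at least one of them is smooth, and we identify $X$ from the normal bundle of a smooth facet.

\begin{lemma}\label{dichotomy}
Let $X$ be extremal of complexity $c$. Then $c\geq1$, and every facet $F$ satisfies one of the following:
\begin{enumerate}
\item $F$ is extremal of complexity $c-1$, and $\dim F=2c+1$.
\item $F$ is smooth of complexity zero, and $\dim F=c+2$.
\end{enumerate}
In particular, every facet is smooth if $c=1$.
\end{lemma}

\begin{proof}
Let $\ell$ be the codimension of $F$. A product with $\A^1$ has no isolated singular point, so $\ell\geq2$ by Proposition \ref{codimone}. Hence $c=c(F)+\ell-1\geq1$, and
\[\dim F=2c+3-\ell=2c(F)+\ell+1.\]
If $F$ is singular, then $\Sing F=\{o\}$, and Theorem \ref{APLUS} gives $\dim F\leq2c(F)+3$. Thus $\ell=2$, and (1) holds. If $F$ is smooth, then Proposition \ref{reconstruct} with $Z=\{o\}$ gives $\dim F\leq c(F)+\ell+1$, because $X$ is singular. Thus $c(F)=0$ and $\ell=c+1$, and (2) holds. The last assertion follows since there are no extremal varieties of complexity zero.
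\end{proof}

\begin{lemma}\label{smoothfacet}
Every extremal variety has a smooth facet.
\end{lemma}

\begin{proof}
We use induction on the complexity $c$, starting from the case $c=1$ in Lemma \ref{dichotomy}. Let $c\geq2$, and suppose that all facets of $X$ are singular. They are then extremal of dimension $2c+1$.

Choose a facet $F$. By induction it has a smooth facet $G$, and $\dim G=c+1$ by Lemma \ref{dichotomy}. A face of codimension two in a polyhedral cone is the intersection of two facets, so $G=F\cap F'$ for a second facet $F'$ of $X$. At a point $x\in G\setminus\{o\}$, the varieties $X$, $F$, $F'$, and $G$ are smooth, and $T_xF\cap T_xF'=T_xG$ by \eqref{intersect}. Consequently
\[2(2c+1)-(c+1)\leq2c+3,\]
which forces $c=2$.

In this remaining case, $\dim X=7$ and $\dim\sigma=5$. The faces $F_\tau$ with $\dim\tau=4$ are extremal of complexity one and dimension five. By Lemma \ref{dichotomy}, those with $\dim\tau=3$ have complexity zero and dimension three. By Proposition \ref{faces}, those with $\dim\tau=2$ then have dimension two.

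Fix $\tau_0$ with $\dim\tau_0=2$, and choose $x\in F_{\tau_0}\setminus\{o\}$. The normal space $\nu=T_xX/T_xF_{\tau_0}$ has dimension five. For $\tau\supseteq\tau_0$, let $\nu_\tau$ be the image of $T_xF_\tau$ in $\nu$. Choose a basis of $\nu$ consisting of weight vectors for the largest subtorus fixing $F_{\tau_0}$ pointwise. Each such $F_\tau$ is the fixed-point set of a one-parameter subgroup of this subtorus, so $\nu_\tau$ is spanned by a subset $B_\tau$ of the basis. By \eqref{intersect}, $B_\tau\cap B_{\tau'}=B_{\tau\cap\tau'}$.

The faces of $\sigma$ containing $\tau_0$ correspond to the faces of the cone over a polygon, say with $k\geq3$ sides. The $k$ facets give sets $B_\tau$ with three elements each. Two of these sets share one element if the sides are adjacent and none otherwise, and no element lies in three of them. Their union therefore has $3k-k\geq6$ elements. This is impossible, since $\dim\nu=5$.
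\end{proof}

\begin{proof}[Proof of Theorem \ref{BPLUS}]
Set $\ell=c+1\geq2$. By the two lemmas, $X$ has a facet $F\cong\A^{\ell+1}$ of codimension $\ell$ on which the torus has a dense orbit. Consider the conormal bundle $E=\bigoplus E_j$ on $U=F\setminus\{o\}$. Since $X$ is singular, Proposition \ref{reconstruct} shows that some $E_j$ is nontrivial. By Theorem \ref{Kan}, this summand has rank $\ell$, so it equals $E$, and $E^\vee$ is isomorphic to $\V_a^\vee$ or $\V_a$ for some $a=(a_0,\ldots,a_\ell)$. By Proposition \ref{reconstruct} again, $R$ is the ring of functions on the total space of this bundle.

We compute this ring from the two models. In each of them we single out a map $u=(u_0,\ldots,u_\ell)$ to $\C^{\ell+1}$. For $Q_c$, it is the first factor. For $G_c$, let $e_*,e_0,\ldots,e_\ell$ be a basis of $\C^{\ell+2}$, and write the elements of $\Lambda^2\C^{\ell+2}$ as
\[e_*\wedge u+p,\qquad u\in\C^{\ell+1},\quad p\in\Lambda^2\C^{\ell+1}.\]
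For $u\neq0$, such an element lies in $G_c$ if and only if $p\in u\wedge\C^{\ell+1}\cong\C^{\ell+1}/\C u$. Thus the open set $\{u\neq0\}$ is the total space of $\V_{(1,\ldots,1)}^\vee$ in $Q_c$ and of $\V_{(1,\ldots,1)}$ in $G_c$. Its complement has codimension $\ell$ in $Q_c$ and codimension two in $G_c$.

Let $C=Q_c$ if $E^\vee\cong\V_a^\vee$, and let $C=G_c$ otherwise. Consider the scheme
\[C_a=\{(z,q)\in\A^{\ell+1}\times C\mid z_i^{a_i}=u_i(q)\text{ for }0\leq i\leq\ell\}.\]
The variety $C$ is Cohen--Macaulay, either because it is a hypersurface or by \cite{Hochster}. Since $C_a$ is finite and flat over $C$, it is Cohen--Macaulay of dimension $2\ell+1$. The open subscheme $\{z\neq0\}$ is the total space of $E^\vee$, and its complement has codimension at least two. Hence functions on it extend uniquely to $C_a$, and $X\cong C_a$.

It remains to show that every $a_i$ equals one. For each $i$, there is a nonzero point $q\in C$ with $u(q)=0$ at which $du_i$ vanishes on $T_qC$. In $Q_c$, take $q=(0,e_i)$. In $G_c$, take $q=e_j\wedge e_k$, where $i,j,k\in\{0,\ldots,\ell\}$ are distinct, and note that $T_qG_c=e_j\wedge\C^{\ell+2}+e_k\wedge\C^{\ell+2}$. If $a_i\geq2$, then the differential of $z_i^{a_i}-u_i$ vanishes at $(0,q)$, so the tangent space of $C_a$ there has dimension greater than $2\ell+1$. The same holds at $(0,tq)$ for all $t\neq0$, contrary to the assumption that $X$ has a single singular point. Therefore $a=(1,\ldots,1)$, and $X\cong C$.
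\end{proof}

\section{Proofs of Corollaries \ref{C} and \ref{D}}\label{Cors}

Both corollaries are obtained by applying the results above to a suitable cone.

\begin{proof}[Proof of Corollary \ref{C}]
By Lemma \ref{CoxAdmissible}, $X=\Spec R$ is admissible of complexity $c$. If $X$ is smooth, then it is an affine space on which $H$ acts diagonally. The semistable locus $\widehat Y$ is then invariant under the full diagonal torus, and its quotient $Y$ is toric. So if $Y$ is not toric, then $X$ is singular, and $\cod\Sing X\leq2c+3$ by Theorem \ref{APLUS}. If $Y$ is smooth, then so is $\widehat Y$ by Theorem \ref{Cox}. Hence $\Sing X$ is contained in the zero set of the irrelevant ideal.
\end{proof}

For the second corollary we recall three facts. Let $S^{2d-1}$ be a closed, simply connected Sasaki--Einstein manifold with $d\geq3$, and let $X$ be its metric cone together with the vertex.

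\begin{enumerate}
\item $X$ is a normal affine variety with at worst an isolated rational singularity. The complexification of any torus of Sasakian automorphisms containing the Reeb flow acts algebraically on $X$, and this action is good (see \cite{vC}).
\item The class group of such a variety embeds in $H^2(S;\Z)$ (see \cite{Flenner}).
\item The punctured cone carries a nowhere vanishing holomorphic volume form of weight $d$ under the Reeb flow. If $X=\C^d$ and the Reeb flow is linear with weights $b_1,\ldots,b_d>0$, then the volume of $S$ is $(b_1\cdots b_d)^{-1}$ times the volume of the unit sphere (see \cite{GMSY,MSY}).
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{D}]
Assume that $r\geq(d+3)/2$. A torus of automorphisms of a contact $(2d-1)$--manifold has dimension at most $d$, so $d\geq3$. The Reeb flow is central in the automorphism group and hence lies in a maximal torus. By (1), the cone $X$ has a good action of complexity $c=d-r$, and our assumption says that $d\geq2c+3$. Since $S$ is simply connected and $b_2(S)=0$, we have $H^2(S;\Z)=0$. By (2), $X$ is factorial, and hence admissible. Theorems \ref{APLUS} and \ref{BPLUS} now show that either $X$ is smooth, or $r=(d+3)/2$ and $X$ is isomorphic to $Q_c$ or $G_c$.

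It remains to see that $S$ is round if $X$ is smooth. For this we use the Bishop obstruction of Gauntlett--Martelli--Sparks--Yau \cite{GMSY}. We have $X=\C^d$ with a linear Reeb flow. The volume form in (3) is $f\,dz_1\wedge\cdots\wedge dz_d$, where $f$ is homogeneous and has no zeros away from the origin. Hence $f$ is constant, and $b_1+\cdots+b_d=d$. By the inequality of arithmetic and geometric means, $b_1\cdots b_d\leq1$, so the volume of $S$ is at least that of the unit sphere. Since $S$ has the same Einstein constant as the unit sphere, the equality case of Bishop's theorem shows that $S$ is round.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, and A. Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

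\bibitem{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem{vC} C. van Coevering, \emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. \textbf{267} (2011), 465--496.

\bibitem{Flenner} H. Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. \textbf{328} (1981), 128--160.

\bibitem{GMSY} J. P. Gauntlett, D. Martelli, J. Sparks, and S.-T. Yau, \emph{Obstructions to the existence of Sasaki--Einstein metrics}, Comm. Math. Phys. \textbf{273} (2007), 803--827.

\bibitem{GS} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142.

\bibitem{HHS} J. Hausen, E. Herppich, and H. S\"u\ss, \emph{Multigraded factorial rings and Fano varieties with torus action}, Doc. Math. \textbf{16} (2011), 71--109.

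\bibitem{HHW} J. Hausen, C. Hische, and M. Wrobel, \emph{On torus actions of higher complexity}, Forum Math. Sigma \textbf{7} (2019), e38.

\bibitem{Hochster} M. Hochster, \emph{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra \textbf{25} (1973), 40--57.

\bibitem{Horrocks} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem{IS} N. Ilten and H. S\"u\ss, \emph{Equivariant vector bundles on $T$-varieties}, Transform. Groups \textbf{20} (2015), 1043--1073.

\bibitem{Ishida} M.-N. Ishida, \emph{Graded factorial rings of dimension 3 of a restricted type}, J. Math. Kyoto Univ. \textbf{17} (1977), 441--456.

\bibitem{Kaneyama} T. Kaneyama, \emph{Torus-equivariant vector bundles on projective spaces}, Nagoya Math. J. \textbf{111} (1988), 25--40.

\bibitem{Klyachko} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

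\bibitem{LS} A. Liendo and H. S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. (2) \textbf{65} (2013), 105--130.

\bibitem{MSY} D. Martelli, J. Sparks, and S.-T. Yau, \emph{Sasaki--Einstein manifolds and volume minimisation}, Comm. Math. Phys. \textbf{280} (2008), 611--673.

\bibitem{Mori} S. Mori, \emph{Graded factorial domains}, Japan. J. Math. (N.S.) \textbf{3} (1977), 223--238.

\bibitem{Wilking} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}

\end{document}
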